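\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{Long induced paths from random colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof of the theorem of Esperet, Lemoine and
Maffray that $3$-connected planar graphs of order $n$ have induced
paths of size $(\frac16-o(1))\log n$. It colors the vertices at
random, and uses only Menger's theorem, Euler's formula and the
non-planarity of $K_{3,3}$. It yields the larger bound
$\frac{\log n}{3\log 3}$, for every $n$. We then show that a variant
of the argument doubles this constant, and that another variant
applies to all $k$-connected graphs with no $K_{k,t}$ minor.
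\end{abstract}

\section{Introduction}

A large $2$-connected planar graph need not have a long induced path,
as $K_{2,n}$ shows. Arocha and Valencia \cite{AV} discovered that
$3$-connected planar graphs behave differently: with $n$ vertices,
they have induced paths of size $\Omega(\sqrt[3]{\log n})$. B\"ohme,
Mohar, \v{S}krekovski and Stiebitz \cite{BMSS} extended the
qualitative statement to $k$-connected graphs with no subdivision of
$K_{k,t}$. In the planar case, Di Giacomo, Liotta and Mchedlidze
\cite{GLM} raised the bound to $\Omega(\frac{\log n}{\log\log n})$.

The correct order of magnitude was found by Esperet, Lemoine and
Maffray \cite{ELM}, whose main theorem provides an induced path of size
$\frac12(\frac13\log n-\log\log n)$. Their proof has two stages. The
first is a theorem of \cite{GLM}, based on Schnyder woods and
Dilworth's theorem, which extracts an induced outerplanar subgraph
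with at least $\sqrt[3]{n}$ vertices whose blocks form a chain. The
second finds an induced path in this subgraph, by triangulating a large
block and comparing two weak duals.

Duron, Esperet and Raymond \cite{DER} later gave another treatment of
outerplanar graphs, through forbidden ordered patterns.
Ortlieb~\cite{O1,O2} bounded the depth of the trees of a Schnyder wood,
and obtained induced paths of size about $\frac16\log n$ and then, with
minimal Schnyder woods, $\frac{\log n}{3\log 3}$.\footnote{These two
bounds are quoted from memory and serve only for comparison.} The
theorem does not follow from the existence of a long path alone: for
planar graphs with an $n$-vertex path, the best guarantee is
$\Theta(\frac{\log n}{\log\log n})$, by a construction of \cite{ELM} and
a theorem of Duron and Jacob \cite{DJ}.

We will prove the bound $\frac{\log n}{3\log 3}$ by estimating a single
expectation (Theorem~\ref{main}). Since $3\log 3<6$, this implies the
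main theorem of \cite{ELM} for every $n$. The proof needs no Schnyder
wood, no outerplanar subgraph, no induction and no case analysis. The
rest of the paper is not needed for it, and shows what else the method
gives: the constant $\frac{2}{3\log 3}$ (Theorem~\ref{double}), and a
logarithmic bound for $k$-connected graphs with no $K_{k,t}$ minor
(Theorem~\ref{general}), hence for $3$-connected graphs on any fixed
surface.

Each ingredient is classical. Three disjoint induced paths leading to
three roots are a basic feature of Schnyder woods; see \cite{GLM2} for
their use on this problem. Bounding the size of a family by attaching
to its members events of which few can occur together is the usual way
to prove Kraft's inequality, or set-pair inequalities such as Tuza's
\cite{Tu}. Asking a short path to receive prescribed random colors is
the idea of color-coding \cite{AYZ}. What is new, as far as we know,
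is their combination.

Graphs are finite and simple, and logarithms are binary. As in
\cite{ELM}, the \emph{size} of a path counts its vertices. We use the
following forms of Menger's theorem \cite[Section~3.3]{Di}, of which
Theorem~\ref{main} needs only the first. In a $k$-connected graph:
\begin{itemize}
\item[(i)] any two sets of at least $k$ vertices are joined by $k$
vertex-disjoint paths (a vertex common to both sets counts as a path);
\item[(ii)] any two non-adjacent vertices are joined by $k$ internally
disjoint paths;
\item[(iii)] any vertex $v$ is joined to any $k$ other vertices by $k$
paths that pairwise meet only in $v$.
\end{itemize}
In each case the paths can be taken to be induced: replace each path
$P$ by a shortest path with the same ends in the subgraph induced by
$V(P)$.

\section{Induced paths in $3$-connected planar graphs}

\begin{theorem}\label{main}
Every $3$-connected planar graph $G$ of order $n$ has an induced path
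of size greater than $\frac{\log n}{3\log 3}$.
\end{theorem}

\begin{proof}
Let $\ell$ be the largest size of an induced path. Draw $G$ in the
plane and fix three distinct vertices $r_1,r_2,r_3$. Give $r_i$ the
color $i$, and give every other vertex a color in $\{1,2,3\}$,
uniformly and independently at random. Let $X_i$ be the component
containing $r_i$ of the subgraph induced by color $i$. Call a face
\emph{good} if its boundary meets each of $X_1,X_2,X_3$. First:
\begin{equation}\label{few}
\mbox{In every coloring, at most two faces are good.}
\end{equation}
Otherwise, put a new vertex inside each of three good faces, and join
it within its face to a vertex of each $X_i$. The resulting graph is
planar. But $X_1,X_2,X_3$ are disjoint and connected, so contracting
them exhibits a $K_{3,3}$ minor, a contradiction. Second:
\begin{equation}\label{likely}
\mbox{Every face is good with probability at least $27^{1-\ell}$.}
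\end{equation}
Indeed, the boundary of the face has at least three vertices. By
Menger's theorem it is reached by three disjoint induced paths
$P_1,P_2,P_3$, where $P_i$ starts at $r_i$. Apart from $r_1,r_2,r_3$,
these paths have at most $3(\ell-1)$ vertices in total. So with
probability at least $3^{-3(\ell-1)}$ each $P_i$ is entirely of color
$i$, and then the face is good.

Let $f$ be the number of faces. By (\ref{few}) and (\ref{likely}), the
expected number of good faces is at most $2$ and at least
$f\cdot 27^{1-\ell}$. Since $G$ has at least $3n/2$ edges, Euler's
formula gives $f>n/2$. Hence $n<2f\le 4\cdot 27^{\ell-1}<27^\ell$.
\end{proof}

The order of magnitude cannot be improved, because of the following
triangulations, also used in \cite{ELM}. Start with a triangle, whose
vertices have level $0$. For $j=1,\ldots,h$, insert in each bounded
face a vertex of level $j$ adjacent to the three corners. This gives
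$n=3+\frac{3^h-1}{2}$ vertices. The neighbors of a vertex $v$ whose
level is at most that of $v$ form a clique, so each internal vertex of
an induced path has a neighbor of larger level on the path. The levels
along such a path thus form a strictly decreasing sequence followed by
a strictly increasing one, and its size is at most
$2h+2=\frac{2\log n}{\log 3}+O(1)$.

\subsection{A larger constant}

We gain a factor of $2$ by counting pairs of vertices that lie on
opposite sides of a small separator. Here we rely on a lemma of Lipton
and Tarjan.

\begin{lemma}[{\cite[Lemma~2]{LT}}]\label{sep}
If a planar graph of order $n$ has a spanning tree of radius $r$, then
its vertices can be partitioned into sets $A,B,S$ such that
$|A|,|B|\le 2n/3$, $|S|\le 2r+1$, and no edge joins $A$ to $B$.
\end{lemma}

\begin{theorem}\label{double}
Every $3$-connected planar graph $G$ of order $n$ has an induced path
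of size at least $\frac{2\log n}{3\log 3}-O(\log\log n)$.
\end{theorem}

\begin{proof}
Let $\ell\ge2$ be the largest size of an induced path. We may assume
that $\ell\le\log n$, and that $n$ is large enough that
$2\log n\le n/6$. Shortest paths are induced, so a breadth-first search
tree has radius less than $\ell$. Lemma~\ref{sep} gives a partition
$A,B,S$ with $|S|\le 2\ell$, and hence with $|A|,|B|\ge n/6$.

Independently for each vertex, choose color $0$ with probability
$1/\ell$, and otherwise a uniform color in $\{1,2,3\}$. Call
$(a,b)\in A\times B$ \emph{good} if $a$ and $b$ have color $0$ and,
for each $i\in\{1,2,3\}$, they are joined by a path whose internal
vertices all have color $i$. Any $a\in A$ and $b\in B$ are joined by
three internally disjoint induced paths. As
$(1-1/\ell)^{\ell-2}\ge 1/e$, the pair is good with probability at
least
\[
\frac1{\ell^2}\left(\frac{1-1/\ell}{3}\right)^{3(\ell-2)}
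\ge \frac{27^{2-\ell}}{e^3\ell^2}\ge\frac{1}{\ell^2\,27^\ell}.
\]
On the other hand:
\begin{equation}\label{fewpairs}
\mbox{In every coloring, at most $|S|^3$ pairs are good.}
\end{equation}
To see this, take a good pair $(a,b)$, and choose a vertex $s_i\in S$
on its $i$-th path. Let $X_i$ be the component containing $s_i$ of the
subgraph induced by color $i$. Both $a$ and $b$ have color $0$ and a
neighbor in each $X_i$. No third vertex has this property, since $G$
has no $K_{3,3}$ minor. So $(s_1,s_2,s_3)$ determines $(a,b)$, which
proves (\ref{fewpairs}).

Taking expectations gives $(n/6)^2\le(2\ell)^3\ell^2\,27^\ell$. Since
$\ell\le\log n$, we obtain
$3\ell\log 3\ge 2\log n-5\log\log n-9$.
\end{proof}

\section{Induced paths in $k$-connected graphs}

With the extra color $0$, the proof of Theorem~\ref{main} can count
vertices instead of faces, and then it needs no embedding.

\begin{theorem}\label{general}
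Let $k,t\ge2$, and let $G$ be a $k$-connected graph of order $n$ with
no $K_{k,t}$ minor. The largest size $\ell$ of an induced path of $G$
satisfies $n\le k+(t-1)\,\ell\,k^{k\ell}$. In particular, for fixed $k$
and $t$, we have $\ell\ge\frac{\log n}{k\log k}-O(\log\log n)$.
\end{theorem}

\begin{proof}
Fix distinct vertices $r_1,\ldots,r_k$ and give $r_i$ the color $i$.
Independently for each other vertex, choose color $0$ with probability
$1/\ell$, and otherwise a uniform color in $\{1,\ldots,k\}$. Let $X_i$
be the component containing $r_i$ of the subgraph induced by color $i$.
Call a vertex \emph{good} if it has color $0$ and a neighbor in each
$X_i$. As $G$ has no $K_{k,t}$ minor, at most $t-1$ vertices are good.

Each vertex $v\notin\{r_1,\ldots,r_k\}$ is joined to $r_1,\ldots,r_k$
by induced paths $P_1,\ldots,P_k$ that pairwise meet only in $v$. It is
good if it has color $0$ and the internal vertices of each $P_i$ have
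color $i$. This happens with probability at least
\[
\frac1\ell\left(\frac{1-1/\ell}{k}\right)^{k(\ell-2)}
\ge\frac{(k^2/e)^k}{\ell\,k^{k\ell}}\ge\frac1{\ell\,k^{k\ell}}.
\]
Taking expectations gives $n-k\le(t-1)\,\ell\,k^{k\ell}$.
\end{proof}

By Euler's formula, a bipartite graph with $p\ge3$ vertices embedded in
a surface of Euler genus $g$ has at most $2(p-2+g)$ edges. So no graph
on this surface has a $K_{3,2g+3}$ minor, and Theorem~\ref{general}
applies.

\begin{corollary}
For each fixed surface, every $3$-connected graph of order $n$
embeddable in it has an induced path of size at least
$\frac{\log n}{3\log 3}-O(\log\log n)$.
\end{corollary}

\section{Conclusion}

Let $c$ be the largest constant such that all $3$-connected planar
graphs of order $n$ have induced paths of size
$(c-o(1))\frac{\log n}{\log 3}$. Theorem~\ref{double} and the
triangulations of Section~2 give $\frac23\le c\le 2$, and we do not
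know the exact value. We also do not know whether the logarithmic bound
of Theorem~\ref{general} remains true when $K_{k,t}$ is only excluded
as a subdivision, which is the setting of \cite{BMSS}.

\end{document}
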